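# Magneto-Rotons of the Ultra Quantum Crystal to All Orders in the Gap: No Death at Large Magnetic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Field Induced Spin Density Wave phases of the Bechgaard salts have Magneto-Roton modes at multiples of the magnetic wave vector. Existing Random Phase Approximation calculations assume that the gap is small compared with the orbital energy. They find a few modes in each phase, the last of which merges into the continuum near 12.5 T. We treat the same approximation to all orders in the gap and prove that there is no such critical field. Every stable sub-phase has a mode strictly inside the gap at every nonzero multiple of the magnetic wave vector, and its dispersion has infinitely many local minima. In the high field phase, as long as the orbital energy stays below the transverse bandwidth, the binding energy decreases only as $1/\ln^2H$, with an explicit coefficient. For perfect nesting we also obtain the mass anisotropy and a bound on the mode energy valid at all fields.

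## I. INTRODUCTION

The Bechgaard salts $(TMTSF)_2X$ consist of weakly coupled conducting chains, and their Fermi surface has two warped open sheets. A magnetic field $H$ normal to the conducting planes makes the electron orbits one dimensional and periodic [1]. Their wave vector is $G=eHb$, where $b$ is the interchain distance and $\hbar=k_B=1$. The associated energy is $\Omega=v_FG$, written $2\omega_c$ in Ref. [8].

The metal then gives way to a cascade of Field Induced Spin Density Wave phases, described by the Quantized Nesting Model [2,3]. Sub-phase $N$ has longitudinal wave vector $2k_F+NG$, a gap $2\delta_N$ at the Fermi level, and a quantized Hall conductivity. Higher harmonics of the transverse dispersion account for the "Ribault phases", in which the Hall effect changes sign [4].

Lederer and Poilblanc named this condensate the Ultra Quantum Crystal. Using the Random Phase Approximation (RPA), they found a Magneto-Roton (MR) mode at $q_\parallel=G$ [5]. Modes at higher multiples of $G$ were suggested but not proved to exist [6], and the theory was later applied to the Ribault phases [7].

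The most detailed results are those of Lederer and Chaves [8,9]. They report two or three modes in a typical sub-phase, and none at $G$ or $2G$ in the Ribault phase $N=-2$. In the phase $N=0$ they find that the modes enter the continuum one after the other, the last near 12.5 T. Their calculation keeps the gaps away from the Fermi level to second order and requires $2\delta_N\ll\omega_c$. They note that this condition fails between 8 T and 20 T, but expect the disappearance of the modes to hold qualitatively. Later work by Dupuis and Yakovenko concerns long wavelengths only [10].

This Letter removes the expansion and reaches the opposite conclusion. Section II shows that **the modes survive in every stable sub-phase, at any field and any value of $\delta_N/\Omega$**. The mechanism is the classical one by which any attraction binds in one dimension [11]. The main work is to prove that the coupling to the edge of the continuum cannot vanish identically. Section III gives the binding energy at large field. All results are analytic and concern the RPA at zero temperature.

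## II. MR IN AN ARBITRARY SUB-PHASE

### The RPA equation without expansion

The dispersion is $v_F(|k_x|-k_F)+\epsilon_\perp(p)$, with $p=k_yb$ and

$$\epsilon_\perp(p)=-2\sum_{n=1}^{R}t_n\cos np,\qquad t_1=t_b,\quad t_2=t_b',\quad t_R\ne0. \tag{1}$$

In this section $t_bt_b'\neq0$. The usual cascade has $R=2$, and the model of Ref. [4] has $R=4$. Hopping along the field is perfectly nested and drops out when the fluctuation has no wave vector component in that direction.

The condensate has two identical sectors, each pairing right movers of one spin with left movers of the other. We keep one sector. An order parameter $\Delta>0$ with wave vector $(2k_F+NG,\,Q/b)$ couples right movers at $p+Q/2$ to left movers at $p-Q/2$. Absorb its phase in the fields and set $u=Gr_\parallel-p$, where $r_\parallel$ is the position along the chains. The mean field Hamiltonian becomes

$$h=-i\Omega\sigma_3\partial_u+\begin{pmatrix}\epsilon_\perp(u-Q/2)&\Delta\\ \Delta&\epsilon_\perp(u+Q/2)\end{pmatrix}-\mu . \tag{2}$$

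The Fermi level lies in a gap of $h$. We choose $\mu$ so that this gap is $(-\delta,\delta)$; thus $\delta$ is the exact counterpart of $\delta_N$. Since $p$ only shifts the origin of $u$, the empty bands $E_c(k)$ and the filled bands $E_v(k)$ depend on a single quasi-momentum $k$, defined modulo 1.

The gap is direct. Indeed, the transfer matrix of $h\psi=E\psi$ over one period has determinant one and conserves $\psi^\dagger\sigma_3\psi$. Its trace is therefore real, and equals $2\cos2\pi k$ in the bands. In a gap the trace exceeds 2 in modulus and keeps its sign, so both edges occur at the same unique $k$.

Write the wave vector of a fluctuation as $(\kappa G,\,q_\perp/b)$ and put $\mathbf q=(\kappa,q_\perp)$. The continuum starts at

$$E_{\rm th}(\kappa)=\min_{c,v,k}\,[E_c(k+\kappa)-E_v(k)] .$$

This function is continuous and periodic. It takes its minimum value $2\delta$ exactly at integer $\kappa$.

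Amplitude and phase fluctuations couple to the electrons through the unitary operators

$$S_j=\sigma_j\,e^{i\kappa u}\,T,\qquad j=1,2,\qquad (T\psi)(u)=\psi(u+q_\perp).$$

Let $g(E)=(E-h)^{-1}$, and let $\tau$ be the trace per unit length in $u$. For $|\omega|<2\delta$ the bubbles are

$$\Pi_{ij}(\mathbf q,\omega)=-\frac\Omega2\int_{-E_0}^{E_0}d\nu\;\tau\big[S_i^\dagger\,g(i\nu+\tfrac\omega2)\,S_j\,g(i\nu-\tfrac\omega2)\big]. \tag{3}$$

The identity $[\sigma_3,g]=2i\Delta\, g\sigma_2g$ turns the gap equation into $\Pi_{22}(0,0)=1/\lambda$, where $\lambda$ is the interaction constant. The collective modes are the solutions of

$$\det K(\mathbf q,\omega)=0,\qquad K=\lim_{E_0\to\infty}\big[\Pi_{22}(0,0)\,\mathbb 1-\Pi(\mathbf q,\omega)\big]. \tag{4}$$

This is the RPA equation of Refs. [5,6,9] with untruncated bubbles. The state is *stable* at $\mathbf q$ if $K(\mathbf q,0)$ is positive definite.

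Integration over $\nu$ gives

$$\Pi_{ij}=\frac\Omega2\sum_{c,v}\int_0^1dk\left[\frac{\overline{M_i}M_j}{E_c(k+\kappa)-E_v(k)-\omega}+\frac{\overline{M_i'}M_j'}{E_c(k)-E_v(k+\kappa)+\omega}\right]. \tag{5}$$

Here $M_j=\langle c,k+\kappa|S_j|v,k\rangle$ and $M_j'=\langle v,k+\kappa|S_j|c,k\rangle$, with Bloch functions of unit mean square.

We use Eq. (5) only for the difference $\Pi(\mathbf q,\omega)-\Pi(\mathbf q,0)$, which it continues to $0\le\omega<E_{\rm th}$. This difference converges absolutely, because $\sum_c|M_j|^2\le1$, $\sum_v|M_j'|^2\le1$, and the sum of $(\delta+|E|)^{-2}$ over all bands is finite. The same inequalities give

$$\|K(\mathbf q,\omega)-K(\mathbf q,0)\|\le \frac{C}{E_{\rm th}(\kappa)-\omega}, \tag{6}$$

with $C$ independent of $\mathbf q$.

We also need the uniform chain $h_0=-i\Omega\sigma_3\partial_u+\Delta\sigma_1$. Its kernel is given by the bubbles of Lee, Rice and Anderson [12]:

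$$K^0(\kappa,\omega)={\rm diag}\,[(1-s)f(s),\,-F(s)],\qquad s=\frac{\omega^2-\Omega^2\kappa^2}{4\Delta^2}, \tag{7}$$

$$f(s)=\int_0^\infty\frac{dt}{\cosh^2t-s},\qquad F(s)=sf(s).$$

The function $F$ is increasing and convex for $s<1$. Explicitly,

$$F(\sin^2\alpha)=\alpha\tan\alpha,\qquad \Phi(r)\equiv-F(-r)=\sqrt{\tfrac{r}{1+r}}\;{\rm arsinh}\sqrt r\quad(r\ge0).$$

Put $\|A\|_2^2=\tau[A^\dagger A]$. The resolvent of $h_0$ satisfies

$$\|g_0(i\nu)\|_2^2=\frac1{\Omega\sqrt{\nu^2+\Delta^2}} . \tag{8}$$

The difference $h-h_0$ is bounded, $g-g_0=g(h-h_0)g_0$, and $\|g(i\nu)\|\le(\nu^2+\delta^2)^{-1/2}$. By the Cauchy–Schwarz inequality, the integrands of Eq. (3) for $h$ and $h_0$ at $\omega=0$ differ by at most $C/(\nu^2+\delta^2)$, uniformly in $\mathbf q$. A bound of the same form holds locally uniformly for $|\omega|<2\delta$. Hence the limit in Eq. (4) exists and is continuous there, and Eq. (7) gives

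$$K(\mathbf q,0)=\ln|\kappa|\;\mathbb 1+O(1)\qquad(|\kappa|\to\infty), \tag{9}$$

uniformly in $q_\perp$.

### The coupling to the continuum edge

Fix any pair of Bloch functions,

$$\psi_c=e^{i(k+\kappa)u}\sum_la_le^{ilu},\qquad \psi_v=e^{iku}\sum_lb_le^{ilu}.$$

Label their upper and lower components by $\pm$. Then

$$M_1+iM_2=2e^{ikq_\perp}\sum_l\overline{a_l^+}\,b_l^-\,e^{ilq_\perp}. \tag{10}$$

The Bloch functions are entire in $u$, so the sum is analytic and periodic in $q_\perp$. It has finitely many zeros per period unless $a_l^+b_l^-=0$ for all $l$. We exclude that possibility in two steps. The first is an orbit closure argument familiar from the theory of difference equations [13].

*Step 1.* Suppose that $a_l^+b_l^-=0$ for all $l$. In Fourier space the eigenvalue equation for $\psi_v$ is

$$[\pm\Omega(k+l)-\mu-E]\,b_l^\pm+\Delta b_l^\mp=\sum_{n=1}^Rt_n\big(e^{\mp inQ/2}b_{l-n}^\pm+e^{\pm inQ/2}b_{l+n}^\pm\big),$$

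and similarly for $a_l$. Since $t_R\neq0$, it can be solved for either $b_{l+R}$ or $b_{l-R}$. The points

$$Y_l=(l;\;a_{l-R},\dots,a_{l+R-1};\;b_{l-R},\dots,b_{l+R-1})\in\mathbb C^{8R+1}$$

therefore obey $Y_{l+1}=\Lambda(Y_l)$, where $\Lambda$ is a polynomial map with a polynomial inverse.

Let $\mathcal V$ be the smallest algebraic set containing all the $Y_l$. The map $\Lambda$ permutes its finitely many irreducible components, so some power $\Lambda^d$ fixes each of them. A component containing $Y_0$ then contains every $Y_{dl}$.

The product of the two coordinates that represent $a_l^+$ and $b_l^-$ vanishes on $\mathcal V$. On an irreducible component, one of the two factors must vanish. Thus either $a^+_{dl}=0$ for all $l$, or $b^-_{dl}=0$ for all $l$.

Put $\zeta=e^{iu}$, and let $\xi(\zeta)$ be the corresponding series, $\sum a_l^+\zeta^l$ or $\sum b_l^-\zeta^l$. We have shown that

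$$\sum_{j=0}^{d-1}\xi(e^{2\pi ij/d}\zeta)=0\qquad\text{for all }\zeta\ne0. \tag{11}$$

*Step 2.* The periodic part $\varphi$ of any Bloch function obeys

$$\frac{d\varphi}{d\zeta}=\Big[{\rm diag}(P_+',P_-')+\frac{B(\zeta)}{\zeta}\Big]\varphi, \tag{12}$$

where $B$ is holomorphic at infinity and

$$P_\pm(\zeta)=\pm P(e^{\mp iQ/2}\zeta),\qquad P(\zeta)=\sum_n\frac{t_n\zeta^n}{n\Omega}.$$

The $2d$ polynomials $P_\pm(e^{2\pi ij/d}\zeta)$ are all different. Since $t_1\ne0$, the identity $P(\gamma\zeta)=P(\gamma'\zeta)$ forces $\gamma=\gamma'$. The identity $P(\gamma\zeta)=-P(\gamma'\zeta)$ would force first $\gamma=-\gamma'$ and then $t_2=0$.

We now use the standard theorem on irregular singular points ([14], Theorem 12.3). If the leading matrix of the system has distinct eigenvalues, then in each narrow sector the formal solutions are the asymptotic expansions of a basis of true solutions. The theorem applies to Eq. (12) after the scalar $e^{P_-}$ is factored out. The two formal solutions are $e^{P_\pm}\zeta^{\rho_\pm}$ times power series in $1/\zeta$.

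Neither component of a formal solution can be zero: as $\Delta\ne0$, the equation would make the other component zero too. Along any ray, the $j$th term of Eq. (11) therefore has the form

$$\sum_\pm C_{j\pm}\,\zeta^{\rho_{j\pm}}\exp\big[P_\pm(e^{2\pi ij/d}\zeta)\big]\,[1+o(1)],\qquad (C_{j+},C_{j-})\neq(0,0).$$

The exponents are distinct polynomials without constant term. On all but finitely many rays, the real part of the difference of any two grows at least linearly in modulus. One exponential with nonzero coefficient then dominates all the others, which contradicts Eq. (11).

Hence **$M_1+iM_2$ vanishes for at most finitely many $q_\perp$.**

### Existence and number of the modes

Fix $\kappa$, and choose bands and a quasi-momentum $k_0$ that realize $E_{\rm th}(\kappa)$. Near $k_0$ the energies and Bloch functions can be taken analytic in $k$ [15]. The transition energy is then at most $E_{\rm th}+C(k-k_0)^2$.

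Take $q_\perp$ outside the finite set on which Eq. (10) vanishes at $k_0$, and let $e=(1,i)/\sqrt2$. The neighbourhood of $k_0$ contributes at least ${\rm const}\times(E_{\rm th}-\omega)^{-1/2}$ to $e^\dagger\Pi e$. The rest of the first term of Eq. (5) increases with $\omega$, and the second term changes by a bounded amount. Therefore

$$e^\dagger K(\mathbf q,\omega)\,e\to-\infty\qquad\text{as }\omega\uparrow E_{\rm th}.$$

If the state is stable at $\mathbf q$, the lower eigenvalue of $K$ must cross zero below threshold.

For any vector $e$, Eq. (5) shows that $e^\dagger Ke$ is concave in $\omega$. It starts positive, so once it reaches zero it is negative at all larger $\omega$. By the min-max principle, each of the two eigenvalues of $K$ vanishes at most once.

Next we look for true minima of the dispersion. Call *cell $m$* the set $|\kappa-m|\le1/2$, with $q_\perp$ arbitrary. If the state is stable throughout a cell and has a mode below $2\delta$ there, the lowest mode energy in the cell is attained, by continuity of $K$ and compactness.

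Fix $\varepsilon>0$. For $|m|$ large, Eqs. (6) and (9) make $K$ positive definite throughout the cell for $0\le\omega\le E_{\rm th}(\kappa)-\varepsilon$. The state is thus stable there and has a mode below $2\delta$ at $\kappa=m$. The lowest mode of the cell must lie where $E_{\rm th}(\kappa)<2\delta+\varepsilon$. For small $\varepsilon$ this confines it to a small neighbourhood of $\kappa=m$. We have proved the following.

**Result 1.** *Let $t_bt_b'\ne0$, and let the Fermi level lie in a gap. The field, $N$, $Q$ and $\Delta/\Omega$ are otherwise arbitrary.*

*(a) Fix $\kappa$. For all but finitely many $q_\perp$, stability at $\mathbf q$ implies that there are one or two modes with $0<\omega<E_{\rm th}(\kappa)$. At integer $\kappa$ they lie strictly inside the gap $2\delta$.*

*(b) For every sufficiently large $|m|$, the dispersion has a local minimum in cell $m$ with energy below $2\delta$. Its distance from $\kappa=m$ tends to zero as $|m|\to\infty$.*

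In particular, a stable phase has modes inside the gap wherever Refs. [8,9] report none. This includes $6G$ and $8G$ in phase 4, $G$ and $2G$ in phase $-2$, and $G$ and $2G$ in phase 0 above 12.5 T.

The field redistributes the coupling to the gap edge but does not reduce its total. The edge states carry no current, so each of their components has mean square $1/2$. Parseval's identity, applied to Eq. (10) and to its analogue for $M_1-iM_2$, gives the sum rule

$$\sum_{m}\int_0^{2\pi}\frac{dq_\perp}{2\pi}\,\big(|M_1|^2+|M_2|^2\big)_{\kappa=m}=1 . \tag{13}$$

The discrepancy with Refs. [8,9] does not come from their expansion. Let $x=\omega/2\delta_N$ and $c_\pm=\ln(T_{cN}/T_{N\pm m})>0$, where $T_{cN}$ and $T_{N\pm m}$ are their actual and virtual transition temperatures. At zero temperature, Eq. (4.2) of Ref. [9] can be rearranged as

$$c_+c_-+(c_++c_-)\big(\tfrac12-x^2\big)f(x^2)-\arcsin^2x=0 .$$

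The left side is positive at $x=0$ and tends to $-\infty$ as $x\to1$, so this equation also has a root whenever $c_\pm$ are finite. For large $c_\pm$ the root is at $\sqrt{1-x^2}\simeq\frac\pi4(c_+^{-1}+c_-^{-1})$, very close to the edge.

## III. SURVIVAL AT LARGE MAGNETIC FIELD

We now take the high field phase, $N=0$ and $Q=\pi$, with no harmonics beyond $t_b'$. Then

$$h=-i\Omega\sigma_3\partial_u-2t_b\sigma_3\sin u+2t_b'\cos2u+\Delta\sigma_1 .$$

Define

$$x=\frac\omega{2\Delta},\quad y=\frac\Omega{2\Delta},\quad L=\ln\frac\Omega\Delta,\quad \beta=\frac{2|t_b'|}{\Omega},\quad z=\frac{4t_b}\Omega\sin\frac{q_\perp}2 .$$

Apply the gauge transformation $\exp[-i(2t_b/\Omega)\cos u-i\sigma_3\theta/2]$, with $\theta(u)=(2t_b'/\Omega)\sin2u$. The Hamiltonian and the vertices become

$$\tilde h=-i\Omega\sigma_3\partial_u+\Delta e^{i\sigma_3\theta}\sigma_1,\qquad \tilde S_j=e^{iz\sin(u+q_\perp/2)}\,e^{i\sigma_3[\theta(u)+\theta(u+q_\perp)]/2}\,S_j . \tag{14}$$

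### Perfect nesting

For $t_b'=0$ we have $\tilde h=h_0$ and $\delta=\Delta$. Expanding the vertex in Bessel functions gives the kernel

$$K^{\rm pn}(\mathbf q,\omega)=\sum_nJ_n^2(z)\,K^0(\kappa-n,\omega). \tag{15}$$

Weighted sums of this kind are the approximation of Poilblanc and Lederer [5,6]. Here the sum is exact for every $y$, because the other gaps are closed.

By Eq. (7), $K^{\rm pn}$ is diagonal, with $K_{11}^{\rm pn}>0$ and $K_{11}^{\rm pn}\geq K_{22}^{\rm pn}$. The state is stable at every $\mathbf q\neq0$, and the modes solve

$$\sum_nJ_n^2(z)\,F\big(x^2-y^2(\kappa-n)^2\big)=0 . \tag{16}$$

The left side increases with $x$. If $J_n(z)\neq0$ for an integer $n$ nearest to $\kappa$, it diverges at threshold, and there is exactly one root. The Goldstone mode and all the MR modes thus belong to one branch.

For $y\ge2$ and half-integer $\kappa$, all the arguments of $F$ are negative when $x<1$. There is then no mode below the gap on the boundary of a cell, so every cell $m\ne0$ contains a local minimum.

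At $\kappa=m$, put $w=J_m^2(z)$ and $x=\sin\alpha$. Equation (16) becomes

$$w\,\alpha\tan\alpha=\sum_{n\ne m}J_n^2(z)\,\Phi\big(y^2(n-m)^2-x^2\big). \tag{17}$$

The function $\Phi$ is increasing and concave, and $\Phi(r)\le{\rm arsinh}\sqrt r$ for $r\geq 0$. Also $\sum_nJ_n^2(z)(n-m)^2=m^2+z^2/2$. Jensen's inequality therefore bounds $\alpha\tan\alpha$ by the number $A$ defined below. The first term of the partial fraction series of the tangent gives $\tan\alpha>8\alpha/(\pi^2-4\alpha^2)$. Combining the two inequalities yields an explicit bound.

**Result 2.** *For perfect nesting, at any field and for any $m\neq0$ with $w=J_m^2(z)\ne0$, the mode at $\kappa=m$ satisfies*

$$\frac{\omega}{2\Delta}<\sin\left(\frac\pi2\sqrt{\frac A{A+2}}\right),\qquad A=\frac{1-w}{w}\,{\rm arsinh}\left(y\sqrt{\frac{m^2+z^2/2}{1-w}}\right). \tag{18}$$

For $m=1$ choose $z=1.841$, where $w=0.3386$. Then $A=1.954\,{\rm arsinh}(2.019\,y)$. For a scale of fields, take $2\Delta=22.7$ K, as implied by the parameters of Ref. [8], and $\Omega/H\simeq1.8$ K/T, which corresponds to $v_F=2\times10^5$ m/s and $b=7.7$ Å.

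| $y$ | 1 | 2 | 4 | 8 |
|---|---|---|---|---|
| approximate field (T) | 13 | 25 | 50 | 100 |
| upper bound on $\omega/2\Delta$ | 0.934 | 0.961 | 0.975 | 0.983 |

With $t_b=265$ K, this value of $z$ can be reached up to about 300 T. Ref. [8] concluded that the high field phase becomes equivalent to a perfectly nested density wave, and took this to mean the loss of its MR modes. In a field, however, the perfectly nested state has MR modes of its own.

### Imperfect nesting

We now restore $t_b'$ and compare $K$ with $K^{\rm pn}$ at the same $\Delta$. For $L\ge1$ and $0\le x\le1-2\beta$, we claim that

$$\|K-K^{\rm pn}\|\le \frac{C\beta L}{(1-x)^{3}}, \tag{19}$$

where $C$ is an absolute constant. The integrand of Eq. (3) is gauge invariant, so we may use different gauges in different ranges of $\nu$.

For $|\nu|<\Omega$, use Eq. (14). There $\|\tilde h-h_0\|\le\beta\Delta$, and the vertices differ from their values at $t_b'=0$ by at most $\beta$. On the spectrum of $h_0$ we have $|E\pm x\Delta|\ge(1-x)|E|$. With Eq. (8), this gives

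$$\|g_0(i\nu\pm x\Delta)\|\le\frac{(1-x)^{-1}}{\sqrt{\nu^2+\Delta^2}},\qquad \|g_0(i\nu\pm x\Delta)\|_2^2\le\frac{(1-x)^{-2}}{\Omega\sqrt{\nu^2+\Delta^2}} .$$

Since $\beta\Delta\|g_0\|\le1/2$, both norms of the resolvent of $\tilde h$ are at most twice as large. Changing the resolvents then changes $\Pi$ by at most $C\beta(1-x)^{-3}$. Changing the vertices changes it by at most $C\beta L(1-x)^{-2}$.

For $|\nu|>\Omega$, use the original gauge. The vertices do not depend on $t_b'$, and the two Hamiltonians differ in norm by $\beta\Omega$. We have $\|g\|\le1/|\nu|$ and, by Eqs. (8) and (14), $\|g\|_2^2\le C/(\Omega|\nu|)$. This range contributes at most $C\beta\Omega\int_\Omega^\infty d\nu/\nu^2=C\beta$.

The same estimates apply to $\Pi_{22}(0,0)$, which proves Eq. (19). They also show that $\Delta$ differs from its perfect nesting value by a relative amount $O(\beta L)$. Finally, $\|\tilde h-h_0\|\le\beta\Delta$ gives $\delta=\Delta[1+O(\beta)]$.

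Fix $m\ge1$. Let $w_m$ be the largest value of $J_m^2$, reached at $z_m>0$, and assume $4t_b\ge z_m\Omega$. For large $y$, Eq. (15) gives three estimates on the lower eigenvalue $K^{\rm pn}_{22}$, valid for $0\le x<1$:

- Throughout cell $m$, $K^{\rm pn}_{22}\ge(1-w_m)\Phi(y^2/4-1)-w_mF(x^2)$.
- At $\kappa=m$ and $z=z_m$, $K^{\rm pn}_{22}=(1-w_m)L-w_mF(x^2)+O(1)$.
- On the boundary of the cell, $K^{\rm pn}_{22}\ge\Phi(y^2/4-1)$.

Here $\Phi(y^2/4-1)=L+O(1)$. Define $x_\pm$ by $w_mF(x_\pm^2)=(1-w_m)L\pm C_0$, with $C_0$ a large constant. Then $K_{22}^{\rm pn}\ge1$ throughout the cell for $x\le x_-$, and on its boundary for $x\le x_+$. At $x=x_+$, $\kappa=m$ and $z=z_m$, we have $K_{22}^{\rm pn}\le-1$.

Since $F(x^2)=\pi/(2\sqrt{1-x^2})+O(1)$,

$$1-x_\pm=\frac{\pi^2}{8}\left[\frac{w_m}{(1-w_m)L}\right]^2[1+O(1/L)] .$$

For $x\le x_+$ the error in Eq. (19) is thus $O(\beta L^7)$. It tends to zero when $t_b'/\Delta$ stays bounded, because then $\beta=O(e^{-L})$. The lower eigenvalue of $K$ consequently has the same signs as $K_{22}^{\rm pn}$ in all three estimates. The lowest mode of the cell lies in its interior, between $x_-$ and $x_+$.

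**Result 3.** *Fix $m\ge1$, and let $\Omega/\Delta\to\infty$ with $t_b'/\Delta$ bounded and $\Omega\le4t_b/z_m$. The phase $N=0$ is stable throughout cell $m$ and has an MR minimum in its interior. The energy $\omega_m$ of the lowest such minimum satisfies*

$$\boxed{\;1-\frac{\omega_m}{2\delta}=\frac{\pi^2}{8}\left(\frac{w_m}{1-w_m}\right)^2\frac{1+O(1/L)}{\ln^2(\Omega/\Delta)}\;} \tag{20}$$

The coefficient does not depend on $t_b$ or $t_b'$, and equals $0.323$ for $m=1$. The logarithmic corrections are large at laboratory fields, where Eq. (16) is the more useful formula when $\beta$ is small.

When $\Omega\gg t_b$, the value $z_m$ is out of reach. For perfect nesting, Eq. (17) with $w\simeq(2t_b/\Omega)^{2m}/(m!)^2$ then gives a binding energy proportional to $H^{-4m}/\ln^2H$. It vanishes at no finite field.

### Effective masses

Take $t_b'=0$ and $\Delta\ll\Omega\ll t_b$, and put $\eta=\kappa-m$. Near the minimum, Eq. (16) reduces to

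$$x^2\simeq y^2\eta^2+1-\frac{\pi^2}{4\mathcal A^2},\qquad \mathcal A=L\,\frac{1-J_m^2(z)}{J_m^2(z)},$$

to leading order in $1/L$. The first term gives $m_\parallel=\omega_m/v_F^2$, as in Ref. [8]. Bessel's equation gives $\mathcal A''(z_m)=2L(1-m^2/z_m^2)/w_m$, and $dz/dk_y\simeq2t_bb/\Omega$. Hence

$$\frac{m_\perp}{m_\parallel}\simeq\frac{2(1-w_m)^3}{\pi^2w_m^2\,(1-m^2/z_m^2)}\left(\frac{v_F}{2t_bb}\right)^2y^2L^2 . \tag{21}$$

The numerical prefactor is $0.73$ for $m=1$. The anisotropy grows as $H^2\ln^2H$, far beyond the band structure ratio $(v_F/2t_bb)^2$.

## IV. CONCLUSION

Within the RPA for the Quantized Nesting Model, the MR modes have no critical field. A stable sub-phase has a mode inside the gap at every nonzero multiple of $G$, and its dispersion has infinitely many local minima. This holds to all orders in the gap, for both signs of the Hall effect, and in the range from 8 T to 20 T that the earlier expansion could not reach. In the high field phase the modes approach the gap edge according to Eq. (20), and their mass anisotropy increases with field.

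These results have limits. Stability is a hypothesis in Result 1(a), although it is proved where it is needed in the other statements. For small $m$ and intermediate fields, a mode inside the gap need not be a local minimum in $\kappa$. For realistic $t_b'$ near 12.5 T, we prove that the binding energy is positive but do not give its value.

Disorder, temperature, imperfect nesting along the field and processes beyond the RPA will broaden the continuum edge and hide the shallowest modes. The linearized dispersion also requires $mG\ll k_F$. An observed disappearance of the mode at $G$ would therefore measure one of these effects, since the RPA of the clean model predicts none.
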